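# Vanishing discount limits without the equicontinuity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convex, fully nonlinear, arbitrarily degenerate elliptic equations with gradient growth $|Du|^m$ on bounded Lipschitz domains. Under state constraints, the whole normalized family of discounted solutions converges for every $m>1$, although the solutions may blow up at the boundary. For the Dirichlet problem with positive critical value and Lipschitz coefficients, it converges for $m>3/2$. This range is optimal: at $m=3/2$ the family can be locally bounded and locally equicontinuous without converging. Only structural assumptions on the data are made.

## 1. Introduction

### Previous results

Let $v_\lambda$ solve $\lambda u+F(x,Du,D^2u)=0$ in a bounded domain $\Omega$, with a boundary condition. The vanishing discount problem asks whether $v_\lambda+c/\lambda$ converges as $\lambda\to0$, where $c$ is the critical value. The limit equation usually has many solutions, even modulo constants.

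Following the results without boundary in [DFIZ, MT], Ishii, Mitake and Tran [IMT, Theorems 3.7, 4.12, 5.9] proved convergence for Bellman operators with state constraint, Dirichlet and Neumann conditions. They assume comparison principles, solvability in $C(\overline\Omega)$, a coercivity condition (L) on the running cost, and

> **(EC)** The family $\{v_\lambda\}$ is equicontinuous on $\overline\Omega$.

For degenerate second-order equations with gradient growth $|Du|^m$ and state constraint or Dirichlet conditions, they verify these hypotheses when $m>2$ and $\partial\Omega\in C^3$ [IMT, §6.2]. For $m\le2$ the hypotheses are false in general. Already for $-\Delta u+|Du|^m$, the state constraint solution blows up at the boundary [LL].

Later work treats nonlinear discounts for first-order equations [TZ, NZ] and for second-order equations on the torus [CZ]. It also covers nonlocal equations [DI], first-order equations on $\mathbb R^n$ [IS], and superquadratic problems on varying domains [BKT].

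For $m\le 2$ and the Laplacian, Lasry–Lions [LL] and Porretta [P] proved convergence modulo additive constants. They use uniqueness of the ergodic solution, which fails for degenerate diffusions. Armstrong–Tran [AT] study interior estimates and state constraints for degenerate semilinear equations. I know of no selection theorem for the degenerate second-order state constraint or Dirichlet problem with $m\le2$.

### Setting

Let $\Omega\subset\mathbb R^n$ be bounded, open and connected, with Lipschitz boundary. Let
$$F(x,p,X)=\sup_{i\in I}\big\{-\operatorname{tr}(\sigma_i(x)\sigma_i(x)^TX)+H_i(x,p)\big\},$$
where $I$ is any nonempty set, $\sigma_i:\overline\Omega\to\mathbb R^{n\times l}$, and each $H_i$ is convex in $p$. We assume that for some $m>1$, $\Lambda\ge1$ and a nondecreasing modulus $\omega$,
$$
\begin{gathered}
|\sigma_i|\le\Lambda,\qquad \operatorname{Lip}\sigma_i\le\Lambda,\qquad
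\Lambda^{-1}|p|^m-\Lambda\le H_i(x,p)\le\Lambda(1+|p|^m),\\
|H_i(x,p)-H_i(y,p)|\le\omega(|x-y|)(1+|p|^m).
\end{gathered}\tag{H}
$$
This class contains that of [IMT, §6.2]. Nothing is assumed about the rank of $\sigma_i$ or its direction at the boundary. Write $F[u]=F(x,Du,D^2u)$ and
$$\alpha=\frac{2-m}{m-1},\qquad c=\inf\{a\in\mathbb R:\ F[u]\le a\text{ in }\Omega\text{ for some }u\in C(\overline\Omega)\}.$$
Differential inequalities are meant in the viscosity sense. The upper and lower semicontinuous envelopes $u^*,u_*$ are taken on $\overline\Omega$.

The boundary datum $g$ is either in $C(\partial\Omega)$ (Dirichlet) or identically $+\infty$ (state constraint). For the equation $\lambda u+F[u]=a$ we use the following definitions.

- A *subsolution* is an upper semicontinuous $u:\Omega\to\mathbb R$ with $\lambda u+F[u]\le a$ in $\Omega$ and $u^*\le g$ on $\partial\Omega$.
- A *supersolution* is a lower semicontinuous $v:\overline\Omega\to(-\infty,\infty]$ such that $\lambda v(y)+F(y,q,Y)\ge a$ for all $(q,Y)\in J^{2,-}_{\overline\Omega}v(y)$. This is required at $y\in\Omega$ when $v(y)<\infty$, and at $y\in\partial\Omega$ when $v(y)<g(y)$.
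- A *solution* is a subsolution $u\in C(\Omega)$, bounded below, such that $u_*$ is a supersolution.

For functions in $C(\overline\Omega)$ these are the definitions of [IMT]. They also include the blow-up solutions of [LL].

### New results

Let $\mathfrak M$ be the set of probability measures $\nu$ on $\overline\Omega$ such that $\int h\,d\nu\ge c$ whenever $u,h\in C(\overline\Omega)$ and $F[u]\le h$. These play the role of projected Mather measures.

In §5 we define a finite trace integral $\langle\nu,w\rangle$ for every $\nu\in\mathfrak M$ and every $w\in C(\Omega)$ with $F[w]\le c$. It equals $\int w\,d\nu$ if $w\in C(\overline\Omega)$ or $\nu(\partial\Omega)=0$.

**Theorem A (state constraints).** Assume (H), with any $m>1$.

1. For $0<\lambda\le1$, the state constraint problem for $\lambda u+F[u]=0$ has a unique solution $V_\lambda$.
2. The number $c$ is finite. As $\lambda\to0$, $V_\lambda+c/\lambda$ converges locally uniformly in $\Omega$ to a state constraint solution $V_0$ of $F[u]=c$.
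3. $V_0$ is the largest $w\in C(\Omega)$, bounded below, such that $F[w]\le c$ and $\langle\nu,w\rangle\le0$ for all $\nu\in\mathfrak M$.

**Theorem B (Dirichlet problem).** Assume (H), let $g\in C(\partial\Omega)$, and suppose that $\Omega$ has an exterior ball at each boundary point. For $0<\lambda\le1$, the Dirichlet problem for $\lambda u+F[u]=0$ has a unique solution $v_\lambda$.

1. If $F[u]\le0$ for some bounded $u\in C(\Omega)$, then $v_\lambda$ converges locally uniformly to a Dirichlet solution of $F[u]=0$. Otherwise $v_\lambda\to-\infty$ locally uniformly. The first case occurs if $c<0$, or if $c=0$ and $m>2$.
2. Let $c>0$. Suppose that $m>2$, or that $\omega(r)=O(r^\beta)$ for some $\beta\in(0,1]$ with $\beta>\alpha$. Then $v_\lambda+c/\lambda\to V_0$ locally uniformly. For $\omega(r)=O(r)$, this covers every $m>3/2$.

When $m>2$, all the finite limits in Theorems A and B hold in $C(\overline\Omega)$.

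**Theorem C (the exponent $3/2$ is sharp).** For each $1<m\le3/2$ there are an interval $\Omega$ and a real analytic, strictly convex $H$ with the following properties. For every $c>0$, the operator $F[u]=-u''+H(u')+1+c$ satisfies (H) and has critical value $c$. With $g=0$:

1. If $m<3/2$, then $v_\lambda+c/\lambda\to-\infty$ locally uniformly.
2. If $m=3/2$ and $c$ is small, then $v_\lambda+c/\lambda$ is locally bounded and locally equicontinuous, but does not converge.

In particular, (EC) cannot simply be replaced by local equicontinuity in the Dirichlet theorem of [IMT].

For general operators satisfying (EC), Theorem D in §7 also removes (L) and allows any nondecreasing discount $\lambda f(x,u)$. That is the only result here which covers the Neumann problem, and it still assumes compactness.

### Method and credit

The convergence proofs use no measures. We build a subsolution of the discounted equation as a convex combination of three functions: a cluster point, a discounted solution, and a Lyapunov function that absorbs the boundary layer. The main new point is Lemma 3, which produces such a Lyapunov function from any critical subsolution.

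Inward shifts go back to Soner [S]. Multiplication by $\mu<1$ and blow-up barriers are standard for superlinear equations [LL, CLP, B, AT]. The exponent $3/2$ was found by Barles, Porretta and Tabet Tchamba [BPT] in the large-time behavior of $u_t-\Delta u+|Du|^m=f$. The balance of scales in Theorem B(2) is analogous to theirs.

From [CIL] we use the theorem on sums (Theorem 3.2), Perron's construction (§4), and stability under half-relaxed limits (§6). We also use a consequence of Theorem A.2 and Lemma A.3 there: for continuous $h$, a locally semiconvex function satisfies $F[u]\le h$ in the viscosity sense if and only if it does so almost everywhere.

Constants $C$ never depend on $\lambda$ or on the parameters $\eta,s$ introduced below.

## 2. An inward sup-convolution

Convexity and (H) give
$$|H_i(x,p)-H_i(x,q)|\le C(1+|p|+|q|)^{m-1}|p-q|.\tag{2.1}$$
In particular, $F$ is continuous. There is also $\kappa>0$ such that, for $0<\eta\le\frac12$ and $\mu=1-\eta$,
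$$H_i(x,\mu p)\le\mu H_i(x,p)+\eta(4\Lambda-\kappa|p|^m).\tag{2.2}$$
To see this, fix $t\in(0,\frac12)$ with $t^{m-1}\le(2\Lambda^2)^{-1}$ and set $\kappa=t/(2\Lambda)$. Convexity between $tp$ and $p$ gives
$$H_i(x,\mu p)\le\mu H_i(x,p)+\frac{\eta}{1-t}\big(H_i(x,tp)-tH_i(x,p)\big),$$
and the last bracket is at most $2\Lambda-\kappa|p|^m$.

**Inward fields.** There are $\xi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ and $s_0\in(0,1]$ such that, with $y_s=y+s\xi(y)$,
$$\overline B_{2s}(y_s)\subset\Omega\qquad(y\in\overline\Omega,\ 0<s\le s_0).$$
Indeed, cover $\overline\Omega$ by finitely many open sets $O_j$, with vectors $e_j$ such that $y+t(e_j+b)\in\Omega$ for $y\in O_j\cap\overline\Omega$, $|b|\le2$ and uniformly small $t>0$. In a Lipschitz chart take $e_j$ long and vertical. In an interior set take $e_j=0$. Put $\xi=\sum\chi_je_j$ for a subordinate partition of unity. The point $y_s+sb$ is reached from $y$ by the successive steps $s\chi_j(y)(e_j+b)$, so it lies in $\Omega$.

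This construction also allows $\xi$ to vanish on any prescribed compact subset of $\Omega$. Fix an inward field $\xi$ and put $R=1+\|\xi\|_\infty$.

**The operator $T_s$.** Fix $N\ge\max(1,\alpha)$ and let $\phi(\zeta)=(1-|\zeta|^2)^{-N}-1$ for $|\zeta|<1$. This function is convex and nonnegative, and $\phi(0)=0$. Since $(N+1)m\ge N+2$,
$$|D^2\phi|\le C(1+|D\phi|^m),\qquad 1+|D^2\phi|\le C|D\phi|^m\ \text{ if }|\zeta|\ge\tfrac14.\tag{2.3}$$
For upper semicontinuous $u:\Omega\to\mathbb R$ and $y\in\overline\Omega$, define
$$\Psi(x,y,s)=s\,\phi\Big(\frac{x-y_s}{s}\Big),\qquad T_su(y)=\max_{x\in B_s(y_s)}\{u(x)-\Psi(x,y,s)\}.$$
Then
$$\max\Big\{u(y_s),\ \max_{\overline B_{s/2}(y_s)}u-Cs\Big\}\le T_su(y)\le\max_{\overline B_s(y_s)}u.\tag{2.4}$$
The function $(y,s)\mapsto T_su(y)$ is upper semicontinuous on $\overline\Omega\times(0,s_0]$, and continuous if $u$ is. The operator $T_s$ commutes with adding constants. It only uses values at distance at least $s$ from $\partial\Omega$, so it turns locally uniform convergence in $\Omega$ into uniform convergence on $\overline\Omega$.

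If $u\in C(\Omega)$, then $T_su\to u=:T_0u$ locally uniformly as $s\to0$. Moreover, $T_su(y)$ is locally semiconvex in $(y,s)\in\Omega\times(0,s_0)$. Indeed, for $s$ bounded away from zero, $\phi$ is bounded at the maximizers. Hence $T_su(y)$ is locally a maximum of functions with a common $C^2$ bound.

**Lemma 1.** There are constants $C_0,C_1,k>0$ with the following property. Call $(\eta,s)$ *admissible* if
$$0<s<s_0,\qquad C_0(s+\omega(Rs))\le\eta\le\tfrac12,$$
and write $\mu=1-\eta$. Let $u$ be upper semicontinuous with $\lambda u+F[u]\le h$ in $\Omega$, where $\lambda\ge0$ and $h\in C(\Omega)$. Let $v:\overline\Omega\to(-\infty,\infty]$ be lower semicontinuous. Suppose that $(\eta,s)$ is admissible and that
$$(x,y)\longmapsto\mu\big(u(x)-\Psi(x,y,s)\big)-v(y)$$
has a finite local maximum at $(x,y)$. Then some $(q,Y)\in\overline J^{2,-}_{\overline\Omega}v(y)$ satisfies
$$F(y,q,Y)+k\eta\,|\partial_s\Psi(x,y,s)|\le\mu\big(h(x)-\lambda u(x)\big)+C_1\eta.$$

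*Proof.* Replacing $v$ by $\min(v,v(y)+1)$ preserves the local maximum and the closed subjets at $y$. So we may assume that $v$ is finite. Put
$$\zeta=\frac{x-y_s}{s},\qquad p=D_x\Psi=D\phi(\zeta),\qquad p'=-D_y\Psi=(I+sD\xi(y))^Tp.$$
Then $|x-y|\le Rs$ and $|p'-p|\le Cs|p|$. Convexity gives $0\le\phi(\zeta)\le p\cdot\zeta$, so
$$|\partial_s\Psi|=|\phi(\zeta)-p\cdot\zeta-p\cdot\xi(y)|\le R|p|\le R(1+|p|^m).$$
The theorem on sums gives $(p,X)\in\overline J^{2,+}u(x)$ and $(\mu p',\mu Y')\in\overline J^{2,-}_{\overline\Omega}v(y)$ with
$$\begin{pmatrix}X&0\\0&-Y'\end{pmatrix}\le D^2_{(x,y)}\Psi+sI.$$
The quadratic form $D^2_{(x,y)}\Psi$ at $(a,b)\in\mathbb R^n\times\mathbb R^n$ equals
$$s^{-1}D^2\phi(\zeta)[d,d]-s\,p\cdot D^2\xi(y)[b,b],\qquad d=a-b-sD\xi(y)b.$$
Take for $a,b$ corresponding columns of $\sigma_i(x),\sigma_i(y)$. Then $|d|\le Cs$. Summing over the columns and using (2.3), we get
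$$\operatorname{tr}(\sigma_i\sigma_i^T(x)X)-\operatorname{tr}(\sigma_i\sigma_i^T(y)Y')\le Cs(1+|p|^m).$$
Together with (H), (2.1) and (2.2), this gives
$$F(y,\mu p',\mu Y')\le\mu F(x,p,X)+\eta(4\Lambda-\kappa|p|^m)+C(s+\omega(Rs))(1+|p|^m).$$
Since $F(x,p,X)\le h(x)-\lambda u(x)$, the lemma holds with $C_0=2C/\kappa$, $k=\kappa/(2R)$ and $C_1=4\Lambda+\kappa$. ∎

For fixed $\eta$, the pair $(\eta,s)$ is admissible for all small $s$. Admissibility persists when $s$ decreases or $\eta$ increases up to $\frac12$.

**Lemma 2.** All functions in this statement are continuous in $\Omega$.

(a) If $\lambda u+F[u]\le h$ with $\lambda\ge0$, and $(\eta,s)$ is admissible, then $z=\mu T_su\in C(\overline\Omega)$ satisfies
$$\lambda z+F[z]\le\mu\max_{\overline B_s(y_s)}h+C_1\eta\qquad(y\in\Omega).$$

(b) If $F[u]\le h$ and $h\in C(\overline\Omega)$, then for each $\varepsilon>0$ there is $\tilde u\in C(\overline\Omega)$ with $F[\tilde u]\le h+\varepsilon$.

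(c) The set of pairs $(u,h)$ with $F[u]\le h$ is convex.

*Proof.* For (a), apply Lemma 1 with $v$ a test function touching $z$ from above at $y$, and $x$ a maximizer for $T_su(y)$. Then $q=Dv(y)$, $Y\le D^2v(y)$ and $z(y)\le\mu u(x)$, which gives (a).

Part (b) follows from (a) and the uniform continuity of $h$.

For (c), regularize two subsolutions as in (a). They become locally semiconvex, so their inequalities hold almost everywhere and can be combined by convexity of $F$. Then let $s\to0$ and $\eta\to0$. ∎

**Lemma 3 (Lyapunov function).** Let $w\in C(\Omega)$ satisfy $F[w]\le0$, let $(\frac12,s)$ be admissible, and let $0\le\tau<s$. Put
$$\psi=\frac1{2(s-\tau)}\int_\tau^sT_tw\,dt,\qquad \Theta=\max_{t,t'\in[\tau,s]}|T_tw-T_{t'}w|.$$
Then, with $\gamma=k/(2(s-\tau))$ and $C_2=C_1/k$,
$$F[\psi]\le\gamma\big(C_2(s-\tau)-\Theta\big)\quad\text{in }\Omega.$$

*Proof.* First let $\tau>0$, and write $W(y,t)=T_tw(y)$. Suppose that $W$ has a second-order expansion at $(y,t)$, and let $x$ be a maximizer. Then $\partial_tW(y,t)=-\partial_s\Psi(x,y,t)$. Apply Lemma 1 with $\eta=\frac12$ to quadratic functions touching $\frac12W(\cdot,t)$ from above, with Hessians decreasing to $\frac12D_y^2W$. We obtain
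$$F\big(y,\tfrac12D_yW,\tfrac12D_y^2W\big)+\tfrac k2|\partial_tW|\le\tfrac{C_1}2\quad\text{a.e. in }\Omega\times(\tau,s).\tag{2.5}$$

The function $\psi$ is locally semiconvex. For almost every $y$, it has a second-order expansion at $y$, and $W$ has one at $(y,t)$ for almost every $t$. At such a point,
$$D\psi=\frac1{2(s-\tau)}\int_\tau^sD_yW\,dt,\qquad D^2\psi\ge\frac1{2(s-\tau)}\int_\tau^sD_y^2W\,dt.$$
The first relation is dominated convergence. The second, including the integrability of $D_y^2W$, is Fatou's lemma for second difference quotients. These are bounded below by semiconvexity.

Ellipticity, Jensen's inequality and (2.5) now give
$$F[\psi]\le\frac{C_1}{2}-\gamma\int_\tau^s|\partial_tW|\,dt\le\frac{C_1}2-\gamma\Theta$$
almost everywhere. The resulting inequality $F[\psi]\le C_1/2-\gamma\Theta$ therefore holds in the viscosity sense.

The case $\tau=0$ follows by stability, since $\psi$ and $\Theta$ converge locally uniformly as $\tau\to0$. ∎

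**Lemma 4 (growth).** If $u\in C(\Omega)$ and $F[u]\le a$, then for $0<t\le s\le s_0$,
$$T_tu\le T_su+Cs+C\int_t^{2s}r^{-\alpha-1}\,dr\quad\text{on }\overline\Omega.$$
Here $C$ depends on an upper bound for $a$, but not on $u$.

*Proof.* On $B_{2s}(y_s)$ let $\Phi(x)=As^{-\alpha}\phi((x-y_s)/(2s))$. Since $m(\alpha+1)=\alpha+2>0$, (2.3) shows that where $|x-y_s|\ge s/2$,
$$F[\Phi]\ge s^{-\alpha-2}|D\phi|^m\big(\Lambda^{-1}2^{-m}A^m-CA\big)-\Lambda>a$$
for a large $A$ independent of $s$. The maximum of $u-\Phi$ is therefore attained in $B_{s/2}(y_s)$. Hence
$$\max_{\overline B_s(y_s)}u\le\max_{\overline B_{s/2}(y_s)}u+Cs^{-\alpha}.$$
With $\vartheta=1-1/(2R)$, we have $\overline B_{s'/2}(y_{s'})\subset\overline B_s(y_s)$ for $\vartheta s\le s'\le s$. Iterate along $s,\vartheta s,\vartheta^2s,\dots$ down to $t$, bound the sum of the errors by the integral, and use (2.4). ∎

## 3. Comparison, existence and compactness

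In §§3–4 we treat both boundary conditions together. The exterior ball condition is assumed when $g$ is finite. If $u^*\le g$ on $\partial\Omega$, put
$$e_u(s)=\sup\{(u(x)-g(y))^+:\ x\in\Omega,\ y\in\partial\Omega,\ |x-y|\le Rs\}.$$
By compactness, $e_u(s)\to0$ as $s\to0$. Under state constraints, $e_u=0$.

**Proposition 5.** Let $\lambda>0$. Let $u$ be a subsolution and $v\ge0$ a supersolution of $\lambda u+F[u]=a$, with datum $g$. For every admissible $(\eta,s)$,
$$\mu T_su\le v+Ks+e_u(s)\quad\text{on }\overline\Omega,\qquad K=\frac{C_1+|a|+1}{k}.$$

The constant $K$ does not depend on $\lambda$. This is what will replace (EC).

*Proof.* We may assume $v\not\equiv\infty$. Call $y$ *exceptional* if $y\in\partial\Omega$ and $v(y)\ge g(y)$. At such a point, (2.4) and $v\ge0$ give $\mu T_tu(y)-v(y)\le e_u(t)$.

At a local maximum as in Lemma 1 with $y$ not exceptional, that lemma and the supersolution inequality give
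$$\lambda\big(\mu u(x)-v(y)\big)+k\eta|\partial_s\Psi|\le(C_1+|a|)\eta.\tag{3.1}$$

Choose an admissible $(\eta',\tau)$ with $\eta'<\eta$ and $\tau<s$. Applying these two facts at a maximum point of $(1-\eta')T_\tau u-v$, we find
$$(1-\eta')T_\tau u-v\le\varepsilon:=e_u(s)+(C_1+|a|)\eta'/\lambda.\tag{3.2}$$

Now maximize $\mu T_tu(y)-v(y)-Kt$ over $(y,t)\in\overline\Omega\times[\tau,s]$. Suppose that the maximum exceeds $\varepsilon$. At a maximum point, $y$ is not exceptional and $T_tu(y)>0$. Since $\mu<1-\eta'$, (3.2) shows that $t>\tau$.

Let $x$ be a maximizer for $T_tu(y)$. Then $\mu u(x)>v(y)$. Decreasing $t$ with $x,y$ fixed gives $-\mu\,\partial_s\Psi(x,y,t)\ge K$. Thus (3.1) yields $kK\le C_1+|a|$, a contradiction.

The maximum is therefore at most $\varepsilon$. Evaluate at $t=s$ and let $\eta'\to0$. ∎

**Comparison.** Every subsolution $u$ and supersolution $v$ satisfy $u\le v$ in $\Omega$. To see this, add a constant to $u,v,g$ and adjust $a$, so that $v\ge0$. Given $y\in\Omega$, choose $\xi$ with $\xi(y)=0$. Then $T_su(y)\ge u(y)$. Let $s\to0$ and then $\eta\to0$ in Proposition 5.

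**Existence.** Let $0<\lambda\le1$, and let $v_\lambda$ be the supremum of all subsolutions of $\lambda u+F[u]=0$ with datum $g$. The constant $-C/\lambda$ is one of them.

If $\overline B_r(x_0)\subset\Omega$, then by (2.3) the function $\Phi(x)=A\phi((x-x_0)/r)$ satisfies $F[\Phi]\ge-C_r$ for a large $A=A(r)$. Testing at a maximum of $u-\Phi$ gives $u\le\Phi+C_r/\lambda$ in this ball, for every subsolution $u$. Hence $v_\lambda$ is locally bounded, and
$$b_\lambda:=\inf_\Omega v_\lambda\quad\text{satisfies}\quad|\lambda b_\lambda|\le C.\tag{3.3}$$

Suppose that $g$ is finite. For $y\in\partial\Omega$, choose a ball with $\overline B_r(z)\cap\overline\Omega=\{y\}$. For $\varepsilon>0$, put
$$G_{y,\varepsilon}(x)=g(y)+\varepsilon+A(|x-z|-r).$$
For large $A$ independent of $\lambda$, this function dominates $g$ on $\partial\Omega$. It also satisfies
$$\lambda G_{y,\varepsilon}+F[G_{y,\varepsilon}]\ge-\|g\|_\infty+\Lambda^{-1}A^m-\Lambda-CA/r>0.$$
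So it dominates every subsolution. The infimum $G$ of these barriers is upper semicontinuous on $\overline\Omega$, and
$$v_\lambda\le G\ \text{ in }\Omega,\qquad G=g\ \text{ on }\partial\Omega.\tag{3.4}$$

For either boundary condition, $v_\lambda^*$ is now a subsolution, so it equals $v_\lambda$ in $\Omega$.

The function $(v_\lambda)_*$ is a supersolution by the usual bump argument. If the inequality failed at a non-exceptional $y\in\overline\Omega$, there would be a smooth strict subsolution $\varphi$ near $y$ touching $(v_\lambda)_*$ strictly from below. Replacing $v_\lambda$ near $y$ by $\max(v_\lambda,\varphi+\varepsilon)$ would give a larger subsolution.

Comparison gives $v_\lambda\le(v_\lambda)_*$ in $\Omega$. Thus $v_\lambda$ is continuous and is the unique solution.

**A uniform estimate.** Apply Proposition 5 to $\hat v_\lambda=v_\lambda-b_\lambda\ge0$, with $a=-\lambda b_\lambda$ and datum $g-b_\lambda$. By (3.3) and (3.4), there is a function $E\ge0$, independent of $\lambda$, with $E(0+)=0$ and
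$$\mu T_s\hat v_\lambda\le(\hat v_\lambda)_*+E(s)\quad\text{on }\overline\Omega\tag{3.5}$$
for all admissible $(\eta,s)$. Inserting this into the equation gives
$$F[v_\lambda]\le\lambda\big(E(s)+\eta|b_\lambda|-\mu T_sv_\lambda\big)\quad\text{in }\Omega.\tag{3.6}$$

**Lemma 6.** The family $\{\hat v_\lambda\}_{0<\lambda\le1}$ is locally bounded and locally equicontinuous in $\Omega$. If $\hat v_{\lambda_j}\to w$ locally uniformly, then the lower half-relaxed limit of $(\hat v_{\lambda_j})_*$ on $\overline\Omega$ is $w_*$.

*Proof.* Fix an admissible pair $(\frac12,s)$, and choose $y\in\Omega$ with $\hat v_\lambda(y)\le1$. By (3.5), $\hat v_\lambda(y_s)\le C$. The point $y_s$ lies in a fixed compact set $Q_0\subset\Omega$.

Let $Q\subset\Omega$ be compact and connected with $Q\supset Q_0$. Use (3.5) for an inward field vanishing on $Q$, with its own constants. By (2.4),
$$(1-\eta)\hat v_\lambda(x)\le\hat v_\lambda(y)+E(s)+Cs\qquad(y\in Q,\ |x-y|\le s/2).$$
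With $\eta=\frac12$ and $s$ fixed, chains of bounded length give a uniform bound on $Q$. Taking $\eta$ small and then $s$ small gives equicontinuity on $Q$.

The half-relaxed limit is lower semicontinuous and equals $w$ in $\Omega$, so it is at most $w_*$. By (3.5), its value at $y$ is at least $\mu w(y_s)-E(s)$. Letting $s\to0$ and then $\eta\to0$ gives the reverse inequality. ∎

By Lemma 6 and stability, the supersolution condition passes to locally uniform limits up to the boundary. For finite $g$, (3.4) does the same for the condition $u^*\le g$.

## 4. The selection argument

**Proposition 7.** Let $w\in C(\Omega)$ be a subsolution of $F[w]=0$ with datum $g$, bounded below. Let $(\frac12,s)$ be admissible. Suppose that
$$F[u]\le\delta(M-T_sw)\quad\text{in }\Omega$$
for some $u\in C(\Omega)$, $\delta>0$ and $M\ge0$. Then, pointwise in $\Omega$,
$$\liminf_{\lambda\to0}v_\lambda\ge w-M-2C_2s.$$

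*Proof.* By Lemma 2(b), after increasing $M$ by an arbitrarily small amount we may assume $u\in C(\overline\Omega)$. Subtract a constant so that $u\le w$.

Take $\psi,\Theta,\gamma$ from Lemma 3 with $\tau=0$. Then $T_sw\ge w-\Theta$ and $\psi\le(w+\Theta)/2$. Since $w$ is bounded below, we may subtract a constant from $\psi$ so that $\psi\le w+\Theta$. If $g$ is finite, then $w$ and $\psi$ are bounded, and we arrange the stronger inequality $\psi\le w$.

For small $\lambda$, the function
$$z_\lambda=\Big(1-\frac\lambda\delta-\frac{2\lambda}\gamma\Big)w+\frac\lambda\delta\,u+\frac{2\lambda}\gamma\,\psi$$
is a convex combination. Thus $z_\lambda\le w+\Theta$, and $z_\lambda\le w$ if $g$ is finite. By Lemmas 2(c) and 3,
$$\lambda z_\lambda+F[z_\lambda]\le\lambda(w+\Theta)+\lambda(M-w+\Theta)+2\lambda(C_2s-\Theta)=\lambda(M+2C_2s).$$
Hence $z_\lambda-M-2C_2s$ is a subsolution of the discounted problem with datum $g$, and it lies below $v_\lambda$. Finally, $z_\lambda\to w$ pointwise. ∎

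**Corollary 8.** Suppose that, as $\lambda\to0$, $b_\lambda$ is bounded above and does not tend to $-\infty$. Then $v_\lambda$ converges locally uniformly to a solution of $F[u]=0$ with datum $g$. If $m>2$, it converges in $C(\overline\Omega)$.

*Proof.* By Lemma 6 there is a cluster point. Let $w=\lim v_{\lambda_j}$ be any cluster point, with $\lambda_j\to0$. Lemma 6 shows that $b_{\lambda_j}$ is bounded. Thus $w$ is bounded below and solves $F[w]=0$ with datum $g$.

By (3.6), the hypothesis of Proposition 7 holds with
$$u=v_{\lambda_j},\qquad\delta=\mu\lambda_j,\qquad M=\mu^{-1}\big(E(s)+\eta|b_{\lambda_j}|\big)+\|T_sv_{\lambda_j}-T_sw\|_\infty.$$
In its conclusion, let $j\to\infty$, then $s\to0$, and then $\eta\to0$. We obtain
$$\liminf_{\lambda\to0}v_\lambda\ge w.$$
By Lemma 6, $b_\lambda$ is therefore bounded for small $\lambda$, and the family $v_\lambda$ is precompact. Any two cluster points dominate each other, so the family converges.

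Now let $m>2$, so that $\alpha<0$. Letting $t\to0$ in Lemma 4 gives
$$v_\lambda\le T_sv_\lambda+C(s+s^{-\alpha})\quad\text{in }\Omega.$$
With $s$ fixed, this bounds $v_\lambda$ uniformly on $\Omega$. Combining it with (3.5), we see that $\sup_\Omega|v_\lambda-T_sv_\lambda|\to0$ as $s\to0$, uniformly in small $\lambda$. For fixed $s$, the functions $T_sv_\lambda$ converge in $C(\overline\Omega)$. Hence $v_\lambda$ extends continuously to $\overline\Omega$ and converges there uniformly. ∎

## 5. Proofs of Theorems A and B

Existence and uniqueness were proved in §3.

### Theorem A(2)

Take $g\equiv+\infty$, so that $v_\lambda=V_\lambda$. By (3.3) and Lemma 6, along some sequence $\lambda_j\to0$ we have $\hat v_{\lambda_j}\to w\ge0$ and $-\lambda_jb_{\lambda_j}\to c'$. The function $w$ is a state constraint solution of $F[w]=c'$. Lemma 2(b) gives $c\le c'$.

Conversely, suppose that $u\in C(\overline\Omega)$ and $F[u]\le a$. Then $V_\lambda\ge u-\max u-a/\lambda$, which gives $c'\le a$. Thus $c=c'$.

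Replace $F$ by $F-c$, which still satisfies (H). This replaces $V_\lambda$ by $V_\lambda+c/\lambda$, so we may assume $c=0$.

Since $w\ge0$, the function $w_*$ is a supersolution of every discounted problem. Hence $V_\lambda\le w$, and $b_\lambda$ is bounded above. Proposition 7, with $u=w$, $\delta=1$ and $M=\max T_sw$, shows that $\liminf V_\lambda>-\infty$ at each point. By Lemma 6, $b_\lambda$ is bounded below as $\lambda\to0$. Corollary 8 applies. ∎

### Theorem A(3)

Keep $c=0$. Let $w\in C(\Omega)$ satisfy $F[w]\le0$, and let $\nu\in\mathfrak M$. For $\tau>0$, the functions $\psi,\Theta$ of Lemma 3 belong to $C(\overline\Omega)$. The definition of $\mathfrak M$ therefore gives, for small $s$,
$$\|T_sw-T_\tau w\|_{L^1(\nu)}\le C_2(s-\tau).\tag{5.1}$$
So $T_sw$ converges in $L^1(\nu)$ as $s\to0$. We define
$$\langle\nu,w\rangle=\lim_{s\to0}\int T_sw\,d\nu.$$
This equals $\int w\,d\nu$ in the two cases mentioned in §1.

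By Lemma 2(b), the defining inequality of $\mathfrak M$ also holds for $u\in C(\Omega)$. Apply it to (3.6) and let $\lambda\to0$. This gives
$$\mu\int T_sV_0\,d\nu\le E(s)+C\eta,$$
and hence $\langle\nu,V_0\rangle\le0$.

For maximality, define on $C(\overline\Omega)$
$$\mathcal C(h)=\inf\{a:\ F[u]\le a-h\text{ for some }u\in C(\overline\Omega)\}.$$
This functional is convex by Lemma 2(c), and it is monotone. It satisfies $\mathcal C(0)=0$ and $\mathcal C(h+r)=\mathcal C(h)+r$ for constants $r$. It is therefore continuous, and its subgradients are probability measures. Comparing definitions gives $\partial\mathcal C(0)=\mathfrak M$. The formula for the directional derivative of a continuous convex function then reads
$$\lim_{\delta\downarrow0}\frac{\mathcal C(\delta h)}\delta=\max_{\nu\in\mathfrak M}\int h\,d\nu.$$

Let $w$ be as in Theorem A(3). By (5.1), this maximum is at most $C_2s$ for $h=T_sw$. So there are $\delta>0$ and $u\in C(\overline\Omega)$ with
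$$F[u]\le\delta\big((C_2+1)s-T_sw\big).$$
Proposition 7 gives $V_0\ge w-(3C_2+1)s$. Let $s\to0$. ∎

### Theorem B(1)

By (3.4), $b_\lambda$ is bounded above. By Corollary 8 and Lemma 6, either $v_\lambda$ converges to a solution, or $v_\lambda\to-\infty$ locally uniformly.

In the first case, the limit is bounded and satisfies $F[u]\le0$. Conversely, if $u\in C(\Omega)$ is bounded and $F[u]\le0$, then $u-C\le v_\lambda$ for a constant $C$ independent of $\lambda$. This excludes divergence.

Such a $u$ exists when $c<0$, by the definition of $c$. When $c=0$ and $m>2$, take $u=V_0$. ∎

### Theorem B(2)

Put $U_\lambda=V_\lambda+c/\lambda$. Maximality of $V_\lambda$ gives
$$v_\lambda+c/\lambda\le U_\lambda\to V_0.$$

If $m>2$, then $U_\lambda$ is uniformly bounded. So $V_\lambda<\min g$ for small $\lambda$, and $v_\lambda=V_\lambda$.

Let $m\le2$, and apply §2 to the operator $F-c$. Choose $\beta'\in(\alpha,\beta)$ and set
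$$s=\lambda^{1/\beta'},\qquad\eta=C_0(s+\omega(Rs))=o(\lambda),\qquad z_\lambda=(1-\eta)T_sU_\lambda.$$
Then $z_\lambda\to V_0$ locally uniformly. Lemma 2(a) gives
$$\lambda z_\lambda+F[z_\lambda]\le c+C_1\eta.$$
For small $\lambda$, the functions $U_\lambda$ are uniformly bounded below and locally uniformly bounded above. Lemma 4, applied between $s$ and $s_0$, therefore gives
$$\max_{\overline\Omega}z_\lambda\le C+C\int_s^2r^{-\alpha-1}\,dr=o(1/\lambda).$$
Since $c>0$, the function $z_\lambda-(c+C_1\eta)/\lambda$ lies below $\min g$ for small $\lambda$. It is thus a Dirichlet subsolution, and
$$v_\lambda+c/\lambda\ge z_\lambda-C_1\eta/\lambda\to V_0.\qquad∎$$

## 6. Proof of Theorem C

Fix $1<m\le3/2$. Define $\ell$ and $H$ by
$$\ell(p)=2+\sin\log\log(3+p^2),$$
$$H''(p)=m(m-1)(1+p^2)^{(m-2)/2}\ell(p),\qquad H(0)=H'(0)=0.$$
Then $H$ is even, nonnegative, analytic and strictly convex. Since $p\ell'(p)\to0$, l'Hôpital's rule gives $H(p)\sim\ell(p)p^m$ as $p\to\infty$. In particular, (H) holds. Put
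$$\rho(a)=\int_0^\infty\frac{dp}{a+H(p)},\qquad r_0=\rho(1),\qquad\Omega=(-r_0,r_0).$$

**Explicit solutions.** For $0\le\varepsilon\le\frac12$, let $w_\varepsilon$ solve
$$w''=1-\varepsilon+H(w'),\qquad w(0)=w'(0)=0.$$
It is even, convex and nonnegative on $|x|<\rho(1-\varepsilon)$, and $F[w_\varepsilon]=c+\varepsilon$.

For $\varepsilon>0$, it is smooth on $\overline\Omega$, so the critical value is at most $c$. The function $w_0$ blows up at $\pm r_0$, because $\int^\infty p\,dp/H(p)=\infty$. Thus $u-w_0$ has an interior maximum for every $u\in C(\overline\Omega)$. This shows that the critical value equals $c$.

For $\varepsilon>0$, put $P=w_\varepsilon'(r_0)$ and $Z=w_\varepsilon(r_0)$. Separation of variables gives
$$\int_P^\infty\frac{dp}{1-\varepsilon+H(p)}=\rho(1-\varepsilon)-\rho(1),\qquad Z=\int_0^P\frac{p\,dp}{1-\varepsilon+H(p)}.$$
Both $P$ and $Z$ are continuous in $\varepsilon$ and tend to infinity as $\varepsilon\to0$. Bound $1-\varepsilon$ between $\frac12$ and $1$ in these integrals and apply l'Hôpital's rule again. We find
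$$|\rho'(1)|\,\varepsilon\sim\frac{P^{1-m}}{(m-1)\ell(P)},\qquad Z\sim\frac{P^{2-m}}{(2-m)\ell(P)}.$$
Hence, with $A>0$ independent of $c$,
$$\varepsilon Z\sim A\,\frac{P^{3-2m}}{\ell(P)^2}.\tag{6.1}$$

**Barriers.** Set $\lambda=(c+\varepsilon)/Z$. As $\varepsilon\to0$, this tends to zero and takes every sufficiently small positive value.

The function $w_\varepsilon-Z$ vanishes on $\partial\Omega$. It is a supersolution, since
$$\lambda(w_\varepsilon-Z)+F[w_\varepsilon]=\lambda w_\varepsilon\ge0.$$

For a subsolution, apply (2.2) to $H$ itself, so that $\Lambda$ and $\kappa$ are independent of $c$. This gives
$$F[\mu w_\varepsilon]\le c+\varepsilon+\eta\big(1+4\Lambda-\kappa|w_\varepsilon'|^m\big).$$
Convexity gives $w_\varepsilon\le r_0|w_\varepsilon'|\le r_0(1+|w_\varepsilon'|^m)$. Taking $\eta=r_0\lambda/\kappa$, we obtain
$$\lambda\mu w_\varepsilon+F[\mu w_\varepsilon]\le c+\varepsilon+C_*\lambda,$$
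where $C_*$ is independent of $c$ and $\varepsilon$. Thus $\mu w_\varepsilon-Z-C_*$ is a subsolution.

Comparison at $x=0$ yields $-Z-C_*\le v_\lambda(0)\le-Z$. Equivalently,
$$-\frac{\varepsilon Z}{c+\varepsilon}-C_*\le v_\lambda(0)+\frac c\lambda\le-\frac{\varepsilon Z}{c+\varepsilon}.\tag{6.2}$$

**Conclusion.** If $m<3/2$, then $\varepsilon Z\to\infty$ by (6.1). Part 1 follows from (6.2) and Lemma 6.

If $m=3/2$, then $\liminf\varepsilon Z=A/9$ and $\limsup\varepsilon Z=A$. By (6.2) and Lemma 6, the normalized family is locally bounded and locally equicontinuous. The upper and lower limits of $v_\lambda(0)+c/\lambda$ differ by at least $8A/(9c)-C_*$, which is positive for small $c$. ∎

## 7. General operators and nonlinear discounts

When the family is compact up to the boundary, the Lyapunov function is unnecessary. The argument of §4 then reduces to a monotonicity formula. In this section (H) is not assumed.

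**Theorem D.** Let $K$ be a compact space and $\mathcal S\subset C(K)\times C(K)$ a closed convex set. Suppose that $(u,h)\in\mathcal S$ implies $(u-r,h')\in\mathcal S$ for all constants $r\ge0$ and all continuous $h'\ge h$. Let $f\in C(K\times\mathbb R)$ be nondecreasing in its second variable. Suppose that for each $\lambda\in(0,\lambda_0]$ there is a largest function $v_\lambda$ with $(v_\lambda,-\lambda f(\cdot,v_\lambda))\in\mathcal S$.

Then, whenever $(w,0)\in\mathcal S$, the function
$$\lambda\longmapsto\max_K(w-v_\lambda)^+$$
is nondecreasing. If $\{v_\lambda\}$ is precompact in $C(K)$, it converges as $\lambda\to0$.

*Proof.* Let $\lambda<\delta\le\lambda_0$, and put
$$r=\max_K(w-v_\delta)^+,\qquad z=\Big(1-\frac\lambda\delta\Big)(w-r)+\frac\lambda\delta\,v_\delta.$$
Then $w-r\le z\le v_\delta$. Convexity gives $(z,-\lambda f(\cdot,v_\delta))\in\mathcal S$. Since $f(\cdot,z)\le f(\cdot,v_\delta)$, also $(z,-\lambda f(\cdot,z))\in\mathcal S$. Hence $v_\lambda\ge z\ge w-r$, which proves the monotonicity.

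If $w$ is a cluster point as $\lambda\to0$, then $(w,0)\in\mathcal S$ by closedness. Monotonicity gives $\max_K(w-v_\lambda)^+\to0$. So any two cluster points dominate each other. ∎

To recover the three convergence theorems of [IMT] without (L), let $\bar c$ be their critical value for the boundary condition in question. Let $\mathcal S$ consist of the pairs $(u,h)$ such that $u$ is a subsolution of $F[u]-\bar c=h$ with that boundary condition, and take $f(x,r)=r$.

The set $\mathcal S$ is closed by stability. It is convex under their local comparison hypotheses, by [IMT, Lemmas 4.3 and 5.3], which do not use (L). Comparison gives maximality of the normalized solutions. Comparison with an ergodic solution, together with (EC), gives precompactness.

For the Dirichlet problem with $\bar c>0$, replace the boundary condition in $\mathcal S$ by $u\le A$ on $\overline\Omega$, where $A$ bounds the normalized family. For small $\lambda$, this implies $u-\bar c/\lambda\le g$ on $\partial\Omega$, so maximality still holds.

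Theorem D also applies to discounts such as $\lambda u^3$. For these, convergence was recently proved for first-order equations by Ni and Zavidovique [NZ, Corollary 1.2].
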